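\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Corol}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Finite type hypersurfaces of cohomogeneity one in the Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns Chen's conjectures on hypersurfaces of finite type. We determine all generalized rotational hypersurfaces, over any isoparametric family and in any dimension, whose mean curvature vector is annihilated by a polynomial in the Laplacian. It follows that round spheres are the only compact finite type hypersurfaces of cohomogeneity one. We then prove Chen's conjecture in $\mathbb E^3$ for all surfaces of revolution, helicoidal surfaces and translation surfaces.
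\end{abstract}

\section{Introduction}
Let $x:M\rightarrow\mathbb E^m$ be an isometric immersion of a connected Riemannian manifold with Laplace operator $\Delta$. One says that $M$ is of finite type if $x$ is a finite sum of vector valued eigenfunctions of $\Delta$. The only known hypersurfaces of finite type are the minimal ones and the open parts of hyperspheres and spherical cylinders. In \cite{Chen91,Chen14}, Bang-Yen Chen asked for the classification of finite type hypersurfaces and stated two conjectures.
\begin{enumerate}
\item[(A)] A surface of finite type in $\mathbb E^3$ is minimal, or an open part of a sphere or of a circular cylinder.
\item[(B)] A compact hypersurface of finite type in $\mathbb E^{n+1}$ is a hypersphere.
\end{enumerate}
Conjecture (A) is known for several explicit families, such as tubes, ruled surfaces and quadrics, \cite{Chen87,CDVV,CD}. To our knowledge it has remained open even for surfaces of revolution. For these it was proved when the profile curve is of polynomial or rational kind, \cite{CI}, and when the mean curvature is constant, \cite{HV}. For translation surfaces the polynomial case is known, \cite{DVVZ}.

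A related condition is $\Delta^rx=0$, which defines the $r$-harmonic submanifolds. Chen's conjecture that biharmonic submanifolds are minimal was verified for hypersurfaces of cohomogeneity one in \cite{MOR}. It has now been proved for all hypersurfaces, see \cite{FHY,Wang} and the work of Abraham cited in \cite{FHY}. Maeta extended the conjecture to every $r$, \cite{Maeta}, and Fu, Luo and Yang recently gave counterexamples to this extension, \cite{FLY}.

Suppose that $M$ is a hypersurface with unit normal $N$, and write $\Delta x=HN$. Each of the above conditions implies
\begin{equation}\label{Main}
P(\Delta)(HN)=0
\end{equation}
for some monic polynomial $P$. In the finite type case one can take $P(0)\neq0$. If $P$ has degree one, then the tangential part of \eqref{Main} says that $M$ is an H-hypersurface. Turgay showed that the H-hypersurfaces with non-constant mean curvature and three distinct principal curvatures, two of them multiple, are doubly rotational hypersurfaces or cylinders over rotational ones, \cite{Turgay}. For polynomials of higher degree, even these hypersurfaces have not been understood. On them \eqref{Main} is an overdetermined system of arbitrarily high order, so the eliminations used in degree one are not available.

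In this work, we solve \eqref{Main} for every $P$ on the hypersurfaces generated by a plane curve and an arbitrary isoparametric hypersurface of a sphere. This class contains Turgay's hypersurfaces and, locally, every hypersurface on which a compact group of motions acts with cohomogeneity one. The non-minimal solutions are the hyperspheres, the spherical cylinders and a discrete family of cones (Theorem \ref{ThmRot}). In particular, Conjecture (B) holds in cohomogeneity one in every dimension, and so does Maeta's conjecture for complete hypersurfaces. We also prove Conjecture (A) for all surfaces of revolution, helicoidal surfaces and translation surfaces (Theorem \ref{ThmSurf}). We do not settle (A) or (B) for arbitrary hypersurfaces.

Following the orders of poles under powers of $\Delta$ is the method of \cite{Chen87,CD,CI}, where the surface is algebraic or is given by explicit formulas. The main new step here is to prove that the curvatures of an unknown profile curve trace out an algebraic curve. For this we use the self-similar solutions of a weighted homogeneous system, an idea which goes back to Kovalevskaya, see \cite{Yoshida}. In Section 2, we fix our notation and attach an algebraic cone to each solution. In Section 3, we study this cone at infinity. In Section 4, we give the classification.

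\section{Preliminaries}
We use the convention $\Delta=\mathrm{div}\,\nabla$, so $H$ is the trace of the shape operator $S$. Inner products are extended bilinearly to complex vectors. Unless stated otherwise, $M$ satisfies \eqref{Main}, $H\not\equiv0$ and
$$P(t)=t^k+c_1t^{k-1}+\cdots+c_k,\qquad k\geq1.$$

\subsection{Generalized rotational hypersurfaces}
Let $\Sigma$ be an isoparametric hypersurface of the unit sphere $\mathbb S^{p+1}\subset\mathbb E^{p+2}$, with position vector $\omega$ and unit normal $\nu$. By M\"unzner's theorems, \cite{Munzner}, the number $g$ of its distinct principal curvatures is $1,2,3,4$ or $6$. These curvatures are
$$\cot\theta_\alpha,\qquad \theta_\alpha=\theta_1+(\alpha-1)\pi/g,\qquad \alpha=1,\hdots,g,$$
and their multiplicities satisfy $m_{\alpha+2}=m_\alpha$, with indices modulo $g$. We call
\begin{equation}\label{Pos}
x(s,\omega,t)=\big(\psi(s)\omega+\phi(s)\nu,\ t\big)\in\mathbb E^{p+2}\times\mathbb E^{n-p-1}
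\end{equation}
a \emph{generalized rotational hypersurface}. The case $g=1$ gives the rotational hypersurfaces and the cylinders over them, and $g=2$ gives the doubly rotational ones. We also allow $p=g=0$, which gives the cylinders over plane curves.

We identify the vector field $F_1(s)\omega+F_2(s)\nu$ with the plane vector $F=(F_1,F_2)$. Let the profile curve $(\psi,\phi)$ have unit tangent $T=(\cos\varphi,\sin\varphi)$ and curvature $\kappa=\varphi'$. Then $N=(-\sin\varphi,\cos\varphi)$. We put
\begin{equation}\label{Defs}
\ell_\alpha=\psi\sin\theta_\alpha-\phi\cos\theta_\alpha,\quad \vartheta_\alpha=\theta_\alpha-\varphi,\quad
\gamma_\alpha=\frac{\sin\vartheta_\alpha}{\ell_\alpha},\quad \lambda_\alpha=\frac{\cos\vartheta_\alpha}{\ell_\alpha}.
\end{equation}
The lines $\ell_\alpha=0$ will be called \emph{mirrors}, and \eqref{Pos} is an immersion away from them. The principal curvatures of $M$ are $\kappa$, the $\lambda_\alpha$ with multiplicities $m_\alpha$, and $0$ along the flat factor. Since $\ell_\alpha'=\sin\vartheta_\alpha$, we have
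\begin{equation}\label{GC}
\gamma_\alpha'=-\gamma_\alpha^2-\kappa\lambda_\alpha,\qquad \lambda_\alpha'=(\kappa-\lambda_\alpha)\gamma_\alpha,\qquad \kappa=H-\sum m_\alpha\lambda_\alpha.
\end{equation}

On a slice $s=\mathrm{const}$, the field $F$ is a parallel normal field with constant principal curvatures, and the curvature normals of the slice are $n_\alpha=-\gamma_\alpha T+\lambda_\alpha N$. The volume element of the slice is proportional to $\prod\ell_\alpha^{m_\alpha}$. Hence, by the Codazzi equation, $\Delta F=\mathcal LF$, where
\begin{equation}\label{Lap}
\mathcal LF=F''+\Gamma F'-\sum m_\alpha\langle F,n_\alpha\rangle n_\alpha,\qquad \Gamma=\sum m_\alpha\gamma_\alpha.
\end{equation}
Note that $\ell_\alpha n_\alpha$ is a constant unit vector orthogonal to the mirror $\ell_\alpha=0$, and that $\mathcal L(\psi,\phi)=HN$.

We will also use the complex quantities
$$a=i\kappa,\quad u_\alpha=\tfrac12(\gamma_\alpha+i\lambda_\alpha),\quad v_\alpha=\tfrac12(\gamma_\alpha-i\lambda_\alpha),\quad F_\pm=\langle F,T\rangle\pm i\langle F,N\rangle.$$
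In these terms, \eqref{GC} and \eqref{Lap} become
\begin{subequations}
\begin{align}
\label{uv} u_\alpha'&=(a-\gamma_\alpha)u_\alpha,\qquad v_\alpha'=(-a-\gamma_\alpha)v_\alpha,\qquad iH=a+\sum m_\alpha(u_\alpha-v_\alpha),\\
\label{Lp} (\mathcal LF)_+&=(\partial_s+a+\Gamma)(\partial_s+a)F_+-2\sum m_\alpha v_\alpha(u_\alpha F_++v_\alpha F_-),\\
\label{Lm} (\mathcal LF)_-&=(\partial_s-a+\Gamma)(\partial_s-a)F_--2\sum m_\alpha u_\alpha(u_\alpha F_++v_\alpha F_-).
\end{align}
\end{subequations}
The last two formulas define $\mathcal L$ along any complex solution of \eqref{GC}.

\subsection{The cone of a solution}
We introduce a constant $z$ and put $P_z(t)=t^k+c_1z^2t^{k-1}+\cdots+c_kz^{2k}$. Consider the complex space with coordinates
$$\xi=(\xi_i)=(z,\gamma_\alpha,\lambda_\alpha,H,H',\hdots,H^{(2k-1)}).$$
We give $z,\gamma_\alpha,\lambda_\alpha$ the weight $1$ and $H^{(j)}$ the weight $j+1$, and we denote the weight of $\xi_i$ by $w_i$. A \emph{cone} is an algebraic subset preserved by the scalings $\xi_i\mapsto t^{w_i}\xi_i$, $t\in\mathbb C^*$.

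For a function $h(s)$, the $N$-component of $P_z(\mathcal L)(hN)$ has the form
\begin{equation}\label{Normal}
h^{(2k)}+\sum_{j<2k}Q_j(\xi)h^{(j)},
\end{equation}
where $Q_j$ is a polynomial of weight $2k-j$. The $T$-component has the same form without the first term. Setting \eqref{Normal} equal to zero for $h=H$, and adding \eqref{GC} and $z'=0$, we get a polynomial system $\xi'=V(\xi)$ in which $V_i$ has weight $w_i+1$. A cone is \emph{invariant} if the local flow of $V$ preserves it. Intersections and irreducible components of invariant cones are invariant. In particular, the hyperplanes $z=0$, $u_\alpha=0$ and $v_\alpha=0$ are invariant. If $\xi\neq0$ lies on an invariant cone of dimension one, then $V(\xi)$ is tangent to the scaling orbit of $\xi$, that is,
\begin{equation}\label{Eigen}
V_i(\xi)=\mu\, w_i\xi_i\quad\mbox{for all }i\mbox{ and some }\mu\in\mathbb C.
\end{equation}
The solution through such a point is $\xi_i(1-\mu s)^{-w_i}$.

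A point $\xi$ is said to be \emph{admissible} if, along the solution through $\xi$, we have $P_z(\mathcal L)(HN)=0$ and also $P_z(\mathcal L)(hN)=0$ for some holomorphic function $h\not\equiv0$. The second condition matters only when $H\equiv0$.

The hypersurface $M$ gives a solution $\xi(s)$ with $z=1$, which is therefore real analytic. Let $Z$ be the smallest cone containing it.

\begin{Lemma}\label{LemZ}
The cone $Z$ is irreducible and invariant, and all of its points are admissible.
\end{Lemma}
\begin{proof}
The set $Z$ is the Zariski closure of the image of the analytic map $(t,s)\mapsto(t^{w_i}\xi_i(s))$, and $V$ is tangent to this image. Thus $Z$ is irreducible and invariant. The $T$-component of $P_z(\mathcal L)(HN)$ is a weighted homogeneous polynomial which vanishes on $\xi(s)$, so it vanishes on $Z$.

Since $M$ is not minimal, the points with $(H,\hdots,H^{(2k-1)})\neq0$ are dense in $Z$ for the usual topology. At such a point, take for $h$ a constant multiple of $H$ whose initial vector $(h,\hdots,h^{(2k-1)})$ has Hermitian norm one. Given any point of $Z$, approach it by such points and pass to a subsequence along which the initial vectors converge. The solutions of $\xi'=V(\xi)$ and of \eqref{Normal} depend continuously on their initial values, so we obtain the required $h$ in the limit.
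\end{proof}

\begin{Remark}\label{RemPole}
Suppose that $\dim Z=2$. Then $C=Z\cap\{z=1\}$ is an irreducible algebraic curve containing $\xi(s)$, and $ds$ extends to a rational $1$-form on it. Consider a point of the compact Riemann surface of $C$ at which some coordinate has a pole, and let $t$ be a local parameter there. For a suitable rational number $e>0$ we have
$$\xi_i=t^{-ew_i}\big(\xi_i^0+o(1)\big),\qquad 0\neq\xi^0\in Z\cap\{z=0\}.$$
The cone $Z\cap\{z=0\}$ has dimension one, so $\xi^0$ satisfies \eqref{Eigen}. If $\mu\neq0$, then $ds=d\xi_i/V_i(\xi)$, applied with $\xi_i^0\neq0$, shows that $s$ has a finite limit. Taking this limit to be $0$, we get $s\sim-t^e/\mu$. In this case the $\xi_i$ are convergent Puiseux series in $s$, and $\xi_i=O(s^{-w_i})$.
\end{Remark}

\section{Singularities of the profile curve}
In this section, we study the points of $Z$ with $z=0$. They describe the singularities of the complexified hypersurface.

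\subsection{Self-similar solutions}
We begin with an arithmetic lemma. We write $(b)_j=b(b+1)\cdots(b+j-1)$ and use the Chu--Vandermonde identity
\begin{equation}\label{CV}
\sum_{j=0}^r\frac{(-r)_j(b)_j}{j!\,(c)_j}=\frac{(c-b)_r}{(c)_r}.
\end{equation}

\begin{Lemma}\label{LemArith}
Let $q\geq1$ be an integer, let $\epsilon,\beta\in\mathbb C$, and put
$$X_j=(\beta-2j+\epsilon-1)(\beta-2j+(q+1)\epsilon-2),\qquad Y_j=(\beta-2j-\epsilon+1)(\beta-2j+(q-1)\epsilon).$$
Define $A_0=C_0=1$ and
\begin{equation}\label{Rec}
A_{j+1}=X_jA_j,\qquad C_{j+1}=Y_jC_j+2q\epsilon^2A_j.
\end{equation}
If $(q+1)\epsilon=1$ or $\beta=-1$, then $(A_k,C_k)\neq(0,0)$ for every $k$.
\end{Lemma}
\begin{proof}
Assume that $A_k=C_k=0$. Then $X_J=0$ for some $J<k$.

First, let $(q+1)\epsilon=1$. With $t=\beta-2j$ we have
$$X_j=(t+\epsilon-1)(t-1),\qquad Y_j=(t+1-\epsilon)(t+1-2\epsilon).$$
Thus $\beta-2J$ is $1$ or $1-\epsilon$. Since $0<\epsilon\leq1/2$, we get $X_j>0$ for $j<J$ and $Y_j>0$ for $j\leq J$. Hence $C_{J+1}>0$ and $A_{J+1}=0$. None of $\epsilon,2\epsilon,3\epsilon$ is an even integer, so no $Y_j$ vanishes. Therefore $C_k\neq0$, a contradiction.

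Next, let $\beta=-1$. Then
$$X_j=(\epsilon-2-2j)((q+1)\epsilon-3-2j),\qquad Y_j=(\epsilon+2j)(2j+1-(q-1)\epsilon),$$
and we have two cases.

\textbf{Case 1.} $(q+1)\epsilon=2J+3$. Eliminating $q$, we see that $\bar A_j=2^{-j}A_j$ and $\bar C_j=2^{-j}C_j$ satisfy
\begin{align*}
\bar A_{j+1}&=(J-j)(\epsilon-2-2j)\bar A_j,\\
\bar C_{j+1}&=(\epsilon+2j)(\epsilon+j-J-1)\bar C_j+\epsilon(2J+3-\epsilon)\bar A_j.
\end{align*}
We regard them as polynomials in $\epsilon$ with integer coefficients. We have $\bar C_1=(J+2)\epsilon\neq0$, so $k\geq2$, and
$$\bar C_2=\epsilon\big(2\epsilon^2+(J+1)(J+4)\epsilon-2J(3J+5)\big).$$
For $j\geq2$, the polynomial $\bar A_j$ has degree at most $j$ and contains the even factor $J(J-1)$. By induction, $\bar C_j/2$ is a monic integer polynomial of degree $2j-1$ for $j\geq2$. Its rational root $\epsilon$ is therefore an integer, which must be odd and positive.

Put $j_0=J+1-\epsilon=((q-1)\epsilon-1)/2$. Since $q$ is now even, $0\leq j_0\leq J$. We have $A_{j_0}\neq0$, $Y_{j_0}=0$ and $Y_j>0$ for $j>j_0$. With $b=j_0+1-\epsilon/2$ we get
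$$\frac{X_{j_0+j}}{Y_{j_0+j+1}}=\frac{(1-\epsilon+j)(b+j)}{(1+j)(b+\epsilon+j)}.$$
Hence \eqref{Rec} and \eqref{CV} give
$$\frac{C_k}{2q\epsilon^2A_{j_0}Y_{j_0+1}\cdots Y_{k-1}}=\sum_{j=0}^{\epsilon-1}\frac{(1-\epsilon)_j(b)_j}{j!\,(b+\epsilon)_j}=\frac{(\epsilon)_{\epsilon-1}}{(b+\epsilon)_{\epsilon-1}}\neq0,$$
a contradiction.

\textbf{Case 2.} $\epsilon=2r$, where $r=J+1$. Now no $Y_j$ vanishes. With $b=\frac32-(q+1)r$, the recurrence gives
\begin{equation}\label{Case2}
\frac{C_k}{Y_0\cdots Y_{k-1}}=1+\frac{4qr}{1-2(q-1)r}\,R,\qquad R=\sum_{j=0}^{r-1}\frac{(1-r)_j}{(1+r)_j}\,\frac{(b)_j}{(b+2r)_j}.
\end{equation}
From \eqref{CV} we have
$$\frac{(b)_j}{(b+2r)_j}=\sum_{l=0}^j(-1)^l\binom jl\frac{(2r)_l}{(b+2r)_l},\qquad
\sum_{j=l}^{r-1}\binom jl\frac{(1-r)_j}{(1+r)_j}=(1-r)_l\,\frac{r\,(2r-2-l)!}{(2r-1)!}.$$
Therefore,
$$R=\frac r{2r-1}\sum_{l=0}^{r-1}\frac{(r-1)(r-2)\cdots(r-l)}{(2r-2)(2r-3)\cdots(2r-1-l)}\,\frac{(2r)_l}{(b+2r)_l}.$$
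The even factors of $(2r-2)\cdots(2r-1-l)$ are among $2(r-1),\hdots,2(r-l)$, and $2^l(b+2r)_l$ is an odd integer. So $R$ is a fraction with odd denominator. Then the right hand side of \eqref{Case2} is a quotient of two odd integers, and again $C_k\neq0$.
\end{proof}

We write $u=(u_1,\hdots,u_g)$ and $v=(v_1,\hdots,v_g)$.

\begin{Prop}\label{PropKey}
Let $Z'$ be an invariant cone whose points are admissible. If $Z'$ is contained in $\{z=0,\ v=0\}$ or in $\{z=0,\ u=0\}$, then $Z'=\{0\}$.
\end{Prop}
\begin{proof}
Reversing the sign of $N$ exchanges $u$ and $v$, so we may assume $v=0$ on $Z'$.

First consider a point of $Z'$ with $u=0$. Along the solution through it, put $\Phi=\exp\int a\,ds$. By \eqref{Lp} and \eqref{Lm}, the equation $\mathcal L^k(HN)=0$ says that $\Phi$ and $1/\Phi$ are polynomials. Thus $a=iH$ vanishes identically, and the point is $0$.

Now suppose that $Z'\neq\{0\}$, and choose in it a non-zero irreducible invariant cone of least dimension. Some $u_\alpha$ does not vanish identically on this cone. Its intersection with $u_\alpha=0$ is an invariant cone of dimension one less, so the chosen cone has dimension one. Let $\xi\neq0$ be one of its points. By \eqref{uv} and \eqref{Eigen}, all non-zero $u_\alpha$ are equal to $a-\mu$. Let $q\geq1$ be the sum of the corresponding $m_\alpha$.

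If $\mu=0$, then the solution is constant, with $iH=(q+1)a\neq0$ and $\mathcal LN=(q+1)a^2N$. This contradicts $\mathcal L^k(HN)=0$.

If $\mu\neq0$, then after a translation of $s$ the non-zero $u_\alpha$ are $\epsilon/s$ for a constant $\epsilon$, and
$$a=\frac{\epsilon-1}s,\qquad iH=\frac{(q+1)\epsilon-1}s.$$
By \eqref{Lp} and \eqref{Lm}, the components $F_\pm$ of $F=\mathcal L^j(s^\beta N)$ are $iA_js^{\beta-2j}$ and $-iC_js^{\beta-2j}$, with $A_j$ and $C_j$ as in \eqref{Rec}. If $H\neq0$, then $A_k=C_k=0$ for $\beta=-1$. If $H=0$, then $(q+1)\epsilon=1$. In this case the solutions $h$ of $\mathcal L^k(hN)=0$ form a non-zero finite dimensional space which is stable under $s\partial_s$. It contains some $s^\beta$, and again $A_k=C_k=0$. Both cases contradict Lemma \ref{LemArith}.
\end{proof}

\begin{Corol}\label{CorDim}
If $\kappa$ is not constant, then $g\geq1$ and $\dim Z=2$.
\end{Corol}
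\begin{proof}
Clearly $\dim Z\geq2$. Hence $Z\cap\{z=0\}\neq\{0\}$, and Proposition \ref{PropKey} gives $g\geq1$.

Put $\tilde v_\alpha=-e^{-2i\theta_\alpha}v_\alpha$. By \eqref{Defs}, $\tilde v=e^{-2i\varphi}u$ on $M$. So $u$ and $\tilde v$ are linearly dependent at every point of $Z$. On $Z\cap\{u\neq0\}$ we may write $\tilde v=\zeta u$, where $\zeta$ is a non-constant regular function which is invariant under scaling. It takes all but finitely many complex values, and we choose values $\zeta_j\to0$.

Suppose that $\dim Z\geq3$. The closure of the level set $\zeta=\zeta_j$ is then a cone of dimension at least $2$. So it contains a point of Hermitian norm one with $z=0$. At this point $\tilde v=\zeta_ju$. A limit of these points is a non-zero point of $Z\cap\{z=0,\ v=0\}$, which contradicts Proposition \ref{PropKey}.
\end{proof}

\subsection{Some lemmas on crossings of the mirrors}
By a \emph{crossing} we mean a complex profile curve satisfying $P(\mathcal L)(HN)=0$ with the following properties. The functions $\psi,\phi,\varphi$ are convergent Puiseux series in $s$, bounded at $s=0$. The set $I=\{\alpha\,|\,\ell_\alpha(0)=0\}$ is not empty, and $\sin\vartheta_\alpha(0)\neq0$ for $\alpha\in I$.

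Two mirrors meet only at the origin, so $I$ consists of one index or of all indices. We put
$$q=\sum_{\alpha\in I}m_\alpha,\qquad H_*=\sum_{\alpha\in I}m_\alpha\cot\vartheta_\alpha(0),\qquad S_*=\sum_{\alpha\in I}m_\alpha\cot^2\vartheta_\alpha(0),$$
and $\chi(\beta)=\beta(\beta+q-1)$. Then $H=H_*/s+o(1/s)$. For a constant vector $F$, \eqref{Lap} gives
\begin{equation}\label{Lead}
\mathcal L(s^\beta F)=s^{\beta-2}\big((\chi(\beta)-G)F+o(1)\big),\qquad G=\begin{pmatrix}q&-H_*\\-H_*&S_*\end{pmatrix},
\end{equation}
where the matrix refers to the basis $T(0),N(0)$.

If $I$ has more than one element, then $q=p$. Put $\rho=g/2$ and $\vartheta=\vartheta_1(0)$, so that $p=\rho(m_1+m_2)$. The multiplication formula for the cotangent and its derivative give
\begin{equation}\label{Cot}
H_*=\rho(m_1\cot\rho\vartheta-m_2\tan\rho\vartheta),\qquad p+S_*=U_1+U_2,\qquad p^2+H_*^2=m_1U_1+m_2U_2,
\end{equation}
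where $U_1=\rho^2m_1/\sin^2\rho\vartheta$ and $U_2=\rho^2m_2/\cos^2\rho\vartheta$.

\begin{Lemma}\label{LemCone}
At a crossing, the following statements hold.
\begin{enumerate}
\item[(i)] If $H_*=0$, then $S_*$ is a non-negative integer.
\item[(ii)] If $H_*\neq0$, then $I$ consists of one index $\alpha$, the number $q=m_\alpha$ is even, and $q/\sin^2\vartheta_\alpha(0)=(2j-1)(2j-q)$ for an integer $j\geq1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $H_*=0$. If $I$ has one element, then $S_*=0$. Otherwise \eqref{Cot} gives $\tan^2\rho\vartheta=m_1/m_2$ and $S_*=(g-1)p$.

Let $H_*\neq0$. The leading term of $P(\mathcal L)(HN)=0$ is
$$\prod_{j=1}^k\big(\chi(1-2j)-G\big)N(0)=0,$$
and $N(0)$ is not an eigenvector of $G$. So both eigenvalues $g_1,g_2$ of $G$ have the form $\chi(1-2j)=(2j-1)(2j-q)$. If $I=\{\alpha\}$, then these eigenvalues are $0$ and $q/\sin^2\vartheta_\alpha(0)$, and (ii) follows.

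It remains to exclude the case in which $I$ has more than one element. Since $(g_1-p)(g_2-p)=-H_*^2\neq0$, the value $2j=p+1$ does not occur. Thus each of $g_1,g_2$ is either non-positive or greater than $2p$. By \eqref{Cot},
$$g_1+g_2=U_1+U_2,\qquad g_1g_2=(p-m_1)U_1+(p-m_2)U_2.$$
If $m_1=m_2$, or if $U_1,U_2>0$, then $U_1+U_2\neq0$ and $1/g_1+1/g_2>1/p$, which is impossible.

Hence $m_1\neq m_2$, and so $U_1$ and $U_2$ are real. By symmetry we may assume $\sin^2\rho\vartheta>1$. Then
$$0<U_1<\rho^2m_1,\qquad -U_2>m_2U_1/m_1.$$
It follows that $(g_1-p)(g_2-p)=p^2-m_1U_1-m_2U_2>0$ and $g_1+g_2<\rho p\leq3p$. Therefore $g_1,g_2\leq0$, that is,
$$U_1\leq-U_2,\qquad (p-m_1)U_1\geq-(p-m_2)U_2.$$
These inequalities give $m_1<m_2$ and $(p-m_1)m_1>(p-m_2)m_2$. This contradicts $p\geq m_1+m_2$.
\end{proof}

When $I=\{\alpha\}$, we use the coordinate $y=\psi\cos\theta_\alpha+\phi\sin\theta_\alpha$ along the mirror, for which $y'=\cos\vartheta_\alpha$. We also put $L=\partial_s^2+\Gamma\partial_s$. Since $n_\alpha$ is orthogonal to the mirror and the other curvature normals are bounded, the $y$-components satisfy
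\begin{equation}\label{Scalar}
(\mathcal LF)_y=LF_y+O(|F|).
\end{equation}

\begin{Lemma}\label{LemBounded}
The curvature $\kappa$ is bounded at a crossing.
\end{Lemma}
\begin{proof}
Otherwise $\kappa\sim cs^{\sigma-1}$, where $c\neq0$ and $\sigma$ is rational with $0<\sigma<1$. We get a contradiction by showing that $\sigma$ is a root of a monic integer polynomial.

Let $H_*=0$. Integrating $\vartheta_\alpha'=-\kappa$ and $\ell_\alpha'=\sin\vartheta_\alpha$, we obtain
$$H\sim c\left(1+\frac q\sigma+\frac{S_*}{\sigma(\sigma+1)}\right)s^{\sigma-1}.$$
The coefficient is not zero, because $S_*\geq0$. Thus \eqref{Lead} gives $\prod_{j=0}^{k-1}(\chi(\sigma-1-2j)-S_*)=0$. This is an equation of the required kind, by Lemma \ref{LemCone}(i).

Let $H_*\neq0$. By Lemma \ref{LemCone}(ii), $I=\{\alpha\}$ and $d=q\cot^2\vartheta_\alpha(0)$ is a non-zero integer. Using $y'^2+\ell_\alpha'^2=1$, we find a constant $\delta\neq0$ such that
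$$y=y(0)+\cos\vartheta_\alpha(0)\big(s+\delta s^{1+\sigma}+\cdots\big),\qquad \Gamma=\frac qs-d\sigma\delta s^{\sigma-1}+\cdots,$$
where dots denote terms of higher order. So, for $j\geq1$,
$$L^jy=\cos\vartheta_\alpha(0)\big(a_js^{1-2j}+\delta b_js^{1+\sigma-2j}+\cdots\big),$$
where $a_0=b_0=1$ and
$$a_{j+1}=\chi(1-2j)a_j,\qquad b_{j+1}=\chi(1+\sigma-2j)b_j+(2j-1)d\sigma a_j.$$
Each $b_j$ is a monic integer polynomial in $\sigma$. On the other hand, $P(\mathcal L)\mathcal L(\psi,\phi)=0$ and \eqref{Scalar} imply $L^{k+1}y=O(s^{-2k})$. Hence $b_{k+1}=0$.
\end{proof}

\begin{Lemma}\label{LemOblique}
Suppose that $\kappa$ is constant. At a crossing with $I=\{\alpha\}$ and $\cos\vartheta_\alpha(0)\neq0$, we have
\begin{equation}\label{Oblique}
\frac{m_\alpha\kappa}{2\sin\vartheta_\alpha(0)}=\frac{p-m_\alpha}{y(0)},
\end{equation}
where the right hand side is understood to be $0$ if $g=1$.
\end{Lemma}
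\begin{proof}
All series are now Laurent series, and $q=m_\alpha$ is even by Lemma \ref{LemCone}. Write $\Gamma=q/s+\Gamma_0+O(s)$. We have $\ell_\beta=y\sin(\theta_\beta-\theta_\alpha)+\ell_\alpha\cos(\theta_\beta-\theta_\alpha)$. Moreover, $\sum_{\beta\neq\alpha}m_\beta\cot(\theta_\beta-\theta_\alpha)=0$, since $m_{\alpha+j}=m_{\alpha-j}$. Thus
$$\Gamma_0=\cos\vartheta_\alpha(0)\left(\frac{p-m_\alpha}{y(0)}-\frac{m_\alpha\kappa}{2\sin\vartheta_\alpha(0)}\right),$$
and we must show that $\Gamma_0=0$.

The function $(HN)_y$ has a simple pole. Let $f$ be its multiple with residue $1$. Then $L^jf=a_js^{-1-2j}+b_js^{-2j}+\cdots$, where $a_0=1$ and
$$a_{j+1}=\chi(-1-2j)a_j,\qquad b_{j+1}=\chi(-2j)b_j-(2j+1)\Gamma_0a_j.$$
By \eqref{Scalar}, $L^kf=O(s^{1-2k})$, so $b_k=0$.

Suppose that $\Gamma_0\neq0$. The roots of $\chi$ are $0$ and the odd number $1-q$, and $\chi<0$ between them. Hence $(-1)^ja_j>0$ for $j<q/2$, and $a_j=0$ for $j\geq q/2$. Starting from $b_1=-\Gamma_0$, we get $(-1)^jb_j/\Gamma_0>0$ for $1\leq j\leq q/2$. For $j\geq q/2$ we then have $b_{j+1}=\chi(-2j)b_j\neq0$. This contradicts $b_k=0$.
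\end{proof}

\section{Classification of the finite type hypersurfaces}
\subsection{Case of generalized rotational hypersurfaces}
\begin{Prop}\label{PropConst}
If a non-minimal generalized rotational hypersurface satisfies \eqref{Main}, then its profile curve is part of a circle or of a line.
\end{Prop}
\begin{proof}
Assume that $\kappa$ is not constant. By Corollary \ref{CorDim}, it is a non-constant rational function on the curve $C$ of Remark \ref{RemPole}. So it has a pole. Let $\xi^0$ be the corresponding point of $Z\cap\{z=0\}$.

By Proposition \ref{PropKey}, both $u$ and $v$ are non-zero at $\xi^0$. Since $u$ and $\tilde v$ are linearly dependent, there is $\zeta\neq0$ such that $v_\alpha=-\zeta e^{2i\theta_\alpha}u_\alpha$ at $\xi^0$ for all $\alpha$. Thus \eqref{uv} and \eqref{Eigen} give $a=0$ at $\xi^0$, and $\gamma_\alpha=-\mu$ whenever $u_\alpha\neq0$.

Suppose that $\mu=0$. Then $u_\alpha\neq0$ forces $\zeta e^{2i\theta_\alpha}=1$, so it occurs for only one $\alpha$. The solution through $\xi^0$ is constant, with $H=m_\alpha\lambda_\alpha\neq0$ and $\mathcal LN=-m_\alpha\lambda_\alpha^2N$. This contradicts admissibility.

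Hence $\mu\neq0$. By Remark \ref{RemPole}, near the pole the coordinates are Puiseux series in $s$, with $\kappa=o(1/s)$ and $\gamma_\alpha,\lambda_\alpha=O(1/s)$. At least one $\gamma_\alpha$ is unbounded. We continue $\varphi=\int\kappa\,ds$ and $(\psi,\phi)=\int T\,ds$ analytically along a path in $C$ leading to the pole. They become bounded Puiseux series, and \eqref{Defs} remains valid. Since $\gamma_\alpha^2+\lambda_\alpha^2=\ell_\alpha^{-2}$, some $\ell_\alpha$ vanishes at $s=0$, and each of those that vanish does so to order one. So we have a crossing at which $\kappa$ is unbounded, contradicting Lemma \ref{LemBounded}.
\end{proof}

We can now prove the main result. No assumption on $H$ is made in the statements below.

\begin{theorem}\label{ThmRot}
Let $M$ be a generalized rotational hypersurface in $\mathbb E^{n+1}$. Then $P(\Delta)(HN)=0$ for some non-zero polynomial $P$ if and only if $M$ is one of the following.
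\begin{enumerate}
\item[(i)] A minimal hypersurface.
\item[(ii)] An open part of $\mathbb S^r(R)\times\mathbb E^{n-r}$, where $1\leq r\leq n$.
\item[(iii)] An open part of the cone $x=(s\sin\vartheta\;\omega,\ s\cos\vartheta,\ t)$, where $s>0$, $\omega\in\mathbb S^p$, $t\in\mathbb E^{n-p-1}$, the number $p\geq2$ is even, and
$$\sin^2\vartheta=\frac p{(2j-1)(2j-p)}\quad\mbox{for an integer } j>\frac p2.$$
\end{enumerate}
Moreover, $M$ is of finite type if and only if it is as in (i) or (ii).
\end{theorem}
\begin{proof}
Let $M$ be a non-minimal solution. By Proposition \ref{PropConst}, $\kappa$ is constant. If $g=0$, then we have (ii), so we assume $g\geq1$. The profile curve extends to an entire function of $s$, and $P(\mathcal L)(HN)=0$ holds identically.

\textbf{Case 1.} $\kappa\neq0$. We claim that the center of the circle lies on every mirror. Suppose that it does not lie on $\ell_\alpha=0$. With $y$ the coordinate along this mirror, we have
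$$\ell_\alpha=r_0+\frac{\cos\vartheta_\alpha}\kappa,\qquad y=y_0-\frac{\sin\vartheta_\alpha}\kappa,\qquad r_0\neq0.$$
If $\kappa^2r_0^2=1$, then $\ell_\alpha$ has a double zero, at which the other $\ell_\beta$ have at most simple zeros. There $N$ is orthogonal to the mirror. By \eqref{Lap}, the leading term of $P(\mathcal L)(HN)$ is $(-m_\alpha/\ell_\alpha^2)^kHN$, which is not zero.

Hence $\ell_\alpha$ has simple complex zeros, with $\cos\vartheta_\alpha=-\kappa r_0\neq0$. At these zeros, $d=y-y_0$ takes two opposite non-zero values. Each zero is a crossing. If $I=\{\alpha\}$, then \eqref{Oblique} gives $g\geq2$ and $m_\alpha y_0+(2p-m_\alpha)d=0$. Otherwise the crossing is at the origin, and $y_0+d=0$. In both cases $y_0/d$ is a negative real number. This cannot hold for two opposite values of $d$, and the claim follows.

We conclude that $\lambda_\alpha=\kappa$ for all $\alpha$, which gives (ii).

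\textbf{Case 2.} $\kappa=0$. If $g=1$, then either the line is parallel to the mirror and we have (ii), or Lemma \ref{LemCone}(ii) gives (iii). Let $g\geq2$. A line through the origin has $H=H_*/s$ with $H_*\neq0$, which Lemma \ref{LemCone}(ii) excludes. For any other line, Lemma \ref{LemOblique} shows that each mirror is parallel or orthogonal to it. Then $g=2$, one $\lambda_\alpha$ is zero and the other is a non-zero constant. So we again have (ii).

Conversely, the hypersurfaces in (i) and (ii) are of finite type. On a cone as in (iii), formula \eqref{Lead} has no error term, and the eigenvalues of $G$ are $\chi(1-p)=0$ and $\chi(1-2j)\neq0$. Thus $\Delta^j(HN)=0$. Since $H\neq0$, no polynomial with $P(0)\neq0$ can also annihilate $HN$, so the cone is not of finite type.
\end{proof}

\begin{Remark}
The cones in (iii) are $(j+1)$-harmonic and not minimal. That such hypersurfaces exist is in line with the counterexamples of \cite{FLY}, and we claim no priority for these examples. The content of Theorem \ref{ThmRot} is that there are no others in this class.
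\end{Remark}

We say that a hypersurface $M$ has \emph{cohomogeneity one} if a compact connected group of motions of $\mathbb E^{n+1}$ acts on $M$, compatibly with the immersion, with principal orbits of dimension $n-1$.

\begin{Corol}\label{CorCompact}
Let $M$ be a connected hypersurface of cohomogeneity one in $\mathbb E^{n+1}$.
\begin{enumerate}
\item[(i)] If $M$ is of finite type, then it is minimal or an open part of a hypersphere or of a spherical cylinder.
\item[(ii)] If $M$ is compact and of finite type, then it is a hypersphere.
\item[(iii)] If $M$ is complete and $r$-harmonic for some $r$, then it is minimal.
\end{enumerate}
\end{Corol}
\begin{proof}
We may assume that the group fixes the origin. A principal orbit is a homogeneous hypersurface of a sphere, so it is isoparametric, and the nearby orbits in $\mathbb E^{n+1}$ are given by $\psi\omega+\phi\nu$ with $\psi,\phi$ constant. Thus $M$ is locally of the form \eqref{Pos} on the union of the principal orbits, which is open, dense and connected. In the three cases of Theorem \ref{ThmRot}, respectively, $H$ is zero, $H$ is a non-zero constant, or $|\nabla H|=cH^2\neq0$ for a constant $c$. Hence one of the cases holds throughout, and (i) follows.

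A compact hypersurface has a point where $S$ is definite, so (i) implies (ii).

In the third case, $|H|$ tends to infinity within finite length along a gradient line, so $M$ is not complete. The hypersurfaces of the second case are not $r$-harmonic. This proves (iii).
\end{proof}

\subsection{Case of helicoidal surfaces}
Let $M\subset\mathbb E^3$ be invariant under the Killing field $K=E\times x+bE$, where $E$ is a unit vector and $b\neq0$. Put $U=|K|$. We use the positive orthonormal frame $\{T,\ e=K/U,\ N\}$, where $T=\partial_s$, and we put
$$\gamma=U'/U,\qquad \kappa=\langle ST,T\rangle,\qquad \lambda=\langle Se,e\rangle,\qquad \tau=\langle ST,e\rangle.$$
The derivative of an invariant vector field $F$ along $e$ is $\Omega\times F$, where $\Omega=E/U$. By the Gauss and Weingarten formulas, $\Omega=\lambda T-\tau e+\gamma N$. Therefore,
\begin{equation}\label{Hel1}
\Delta F=F''+\gamma F'+\Omega\times(\Omega\times F),\qquad \tau=-b/U^2,\qquad \gamma^2+\lambda^2+\tau^2=1/U^2.
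\end{equation}
Since $E'=0$, we also have
\begin{equation}\label{Hel2}
\gamma'=-\gamma^2-\kappa\lambda+\tau^2,\qquad \lambda'=(\kappa-\lambda)\gamma,\qquad \tau'=-2\gamma\tau,\qquad \kappa=H-\lambda.
\end{equation}

\begin{Prop}\label{PropHel}
A non-minimal helicoidal surface satisfying \eqref{Main} is an open part of a circular cylinder.
\end{Prop}
\begin{proof}
We repeat the construction of Section 2.2 with the additional coordinate $\tau$ of weight $1$. Lemma \ref{LemZ} and Remark \ref{RemPole} hold with the same proofs. On the invariant hyperplane $\tau=0$, the system and the operator are those of the case $g=p=1$. By \eqref{Hel1}, we have $z\tau=-b(4u_1v_1+\tau^2)$ on $Z$. So Proposition \ref{PropKey} gives $Z\cap\{z=\tau=0\}=\{0\}$, and $\dim Z\leq2$.

If $U$ is constant, then $M$ lies on a circular cylinder. Assume that it is not. Then $w=U^2=-b/\tau$ is a non-constant rational function on the curve $C$. From \eqref{Hel1} and \eqref{Hel2} we get
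\begin{equation}\label{Hel3}
(\lambda w)^2=w-b^2-wU'^2,\qquad H=2\,\frac{d(\lambda w)}{dw}.
\end{equation}

We claim that $U'$ is bounded at any zero of $w$ which is not a zero of $H$. Otherwise $ds=dU/U'$ shows that $U\sim cs^\sigma$ there, with $c\neq0$ and $0<\sigma<1$. Then $f=\langle HN,E\rangle=HU'$ has a negative leading exponent. The operator $L=\partial_s^2+\gamma\partial_s$ sends $s^\beta$ to $\beta(\beta-1+\sigma)s^{\beta-2}+\cdots$, and this coefficient is not zero for $\beta<0$. This contradicts $P(L)f=0$, and the claim is proved.

At a pole of $H$, the point $\xi^0$ of Remark \ref{RemPole} has $\tau\neq0$, so $w$ vanishes there. The claim and \eqref{Hel3} give $\lambda w=\pm ib+O(w)$, so $H$ is bounded, a contradiction. Hence $H$ has no poles and is a non-zero constant. Then $\lambda w=Hw/2+c_0$ for a real constant $c_0$. At a zero of $w$, the claim and \eqref{Hel3} now give $c_0^2=-b^2$, which is impossible.
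\end{proof}

\subsection{Case of translation surfaces}
Consider a real analytic graph $x_3=f(x_1,x_2)$. We denote its partial derivatives by subscripts and put $W=1+f_1^2+f_2^2$.

\begin{Lemma}\label{LemGraph}
Let $\mathcal O\supset\mathbb C$ be a discrete valuation ring of meromorphic functions of $(x_1,x_2)$ which contains $f_1,f_2$ and is stable under $\partial_1,\partial_2$. Assume that $W$ is not a unit and that $\partial_1W$ is a unit. If the graph satisfies \eqref{Main}, then it is minimal.
\end{Lemma}
\begin{proof}
The assumptions imply that $W$ generates the maximal ideal. We write $O(W^t)$ for an element of $W^t\mathcal O$, and put $D=f_1\partial_1+f_2\partial_2$. Let $\eta=H/\sqrt W$ and $\hat N=\sqrt WN=(-f_1,-f_2,1)$, so that $HN=\eta\hat N$. We have
$$\Delta h=h_{11}+h_{22}+\sum_{i=1}^2\frac{W_ih_i-2\partial_i(f_iDh)}{2W}+\frac{DW\,Dh}{2W^2},\qquad \eta=\frac{f_{11}+f_{22}}W-\frac{DW}{2W^2}.$$

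Suppose that $DW$ is a unit. Then $\eta$ has a double pole, and for $c\in\mathcal O$ we have
$$\Delta(cW^t)=-(DW)^2\,t(t-\tfrac32)\,cW^{t-3}+O(W^{t-2}).$$
This contradicts $P(\Delta)\eta=0$.

Hence $DW=O(W)$. With $\varrho=W_1^2+W_2^2$, we now have
\begin{equation}\label{GraphLead}
\Delta(cW^t)=\varrho\,t(t-\tfrac12)\,cW^{t-2}+O(W^{t-1}).
\end{equation}
Modulo $W$, the vector $(f_1,f_2)$ has square $-1$. The Hessian of $f$ maps it to $\frac12(W_1,W_2)$, which is non-zero and orthogonal to it. Writing the Hessian in the corresponding orthonormal basis, we see that $\varrho$ is a unit and that $\varrho\equiv4(f_{11}f_{22}-f_{12}^2)$. Therefore,
$$|S|^2=H^2-2(f_{11}f_{22}-f_{12}^2)W^{-2}=-\tfrac12\varrho W^{-2}+O(W^{-1}).$$

Assume that $\eta=cW^\beta$ for a unit $c$ and an integer $\beta$. Write $\Delta^j(\eta\hat N)=(\Delta^j\eta)\hat N+r_j$ and $t=\beta-2j$. By \eqref{GraphLead} and induction, $r_j=O(W^{t+1})$. Using also $\langle\Delta(hN),N\rangle=\Delta h-|S|^2h$, we get
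$$\Delta^j\eta=a_j\varrho^jcW^t+O(W^{t+1}),\qquad \langle r_j,\hat N\rangle=b_j\varrho^jcW^{t+1}+O(W^{t+2}),$$
where $a_0=1$, $b_0=0$ and
$$a_{j+1}=t(t-\tfrac12)a_j,\qquad b_{j+1}=(t+\tfrac12)\big(a_j+(t+1)b_j\big).$$
Equation \eqref{Main} requires $a_k=b_k=0$. The first condition forces $\beta=2J$ with $0\leq J<k$. Then $b_{J+1}>0$ and $a_{J+1}=0$. As $t$ is always even, $b_k\neq0$, a contradiction. Hence $\eta=0$.
\end{proof}

\begin{Prop}\label{PropTrans}
A non-minimal translation surface $x_3=f^1(x_1)+f^2(x_2)$ satisfying \eqref{Main} is an open part of a circular cylinder.
\end{Prop}
\begin{proof}
When the other variable is fixed, the normal part of \eqref{Main} expresses the derivative of order $2k+2$ of $f^i$ as a rational function of the lower derivatives, with no real poles. So $f^i$ is analytic, and its derivatives of positive order generate a finitely generated field $K_i$ over $\mathbb C$. If some $f^i$ is affine, then the surface is a cylinder over a plane curve, and Theorem \ref{ThmRot} applies.

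Otherwise $f_1\in K_1$ and $f_2\in K_2$ are transcendental over $\mathbb C$, where $f=f^1+f^2$. The ring $K_1\otimes_{\mathbb C}K_2$ is a ring of meromorphic functions of $(x_1,x_2)$. It is a regular Noetherian domain, being a localization of the coordinate ring of a product of smooth affine varieties. It is free over $\mathbb C(f_1)\otimes\mathbb C(f_2)$, in which $W$ is not a unit. So $W$ is not a unit in $K_1\otimes K_2$ either. The localization at a minimal prime containing $W$ is a discrete valuation ring, and $\partial_1W=2f_1f_{11}\in K_1$ is a unit of it. By Lemma \ref{LemGraph} the surface is minimal, a contradiction.
\end{proof}

A surface of revolution is a generalized rotational hypersurface with $p=1$, so case (iii) of Theorem \ref{ThmRot} does not occur for it. Together with Propositions \ref{PropHel} and \ref{PropTrans}, this gives the following result.

\begin{theorem}\label{ThmSurf}
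Let $M$ be a surface of revolution, a helicoidal surface or a translation surface $x_3=f^1(x_1)+f^2(x_2)$ in $\mathbb E^3$. Then $M$ is of finite type if and only if it is minimal or an open part of a sphere or of a circular cylinder. It is $r$-harmonic for some $r$ if and only if it is minimal.
\end{theorem}

\end{document}
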